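\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[english]{babel}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\def\cA{\mathcal A}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\div{\operatorname{div}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}

\title{\sc A short proof of fractional differentiability\\
for nonlinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve
$$\div\cA(x,Du)=\div G,$$
where $\cA$ has linear growth and depends on $x$ with the critical
smoothness $B^\alpha_{\frac n\alpha,q}$. Bais\'on, Clop, Giova, Orobitg and
Passarelli di Napoli showed that $B^\alpha_{p,q}$ regularity passes locally
from $G$ to $Du$. We give a short proof of this theorem, including its
homogeneous and linear versions. The only elliptic estimate we quote is the
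$L^p$ bound for constant coefficients. It yields an inequality for the $L^p$
modulus of continuity of $Du$, and that inequality improves itself by a
Neumann series.
\end{abstract}

\section{Introduction}

This note concerns the fractional differentiability of the gradient of
solutions to
\begin{equation}\label{eq}
\div\cA(x,Du)=\div G\qquad\text{in }\Omega,
\end{equation}
where $\Omega$ is a domain in $\R^n$, $n\ge2$. The Carath\'eodory field
$\cA:\Omega\times\R^n\to\R^n$ is required to satisfy
\begin{enumerate}
\item[($\cA1$)] $\langle\cA(x,\xi)-\cA(x,\xi'),\xi-\xi'\rangle\ge\nu|\xi-\xi'|^2$,
\item[($\cA2$)] $|\cA(x,\xi)-\cA(x,\xi')|\le L|\xi-\xi'|$,
\item[($\cA3$)] $|\cA(x,\xi)|\le\ell(\mu^2+|\xi|^2)^{1/2}$,
\end{enumerate}
for a.e.\ $x$ and all $\xi,\xi'$, with $\nu,L,\ell>0$ and $0\le\mu\le1$.
Its smoothness in $x$ is measured by two indices, $0<\alpha<1$ and
$1\le q\le\infty$:
\begin{enumerate}
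\item[($\cA4$)] there are functions $g_k\ge0$, $k\in\Z$, with
$(\|g_k\|_{L^{n/\alpha}(\Omega)})_k\in\ell^q$, such that
$$|\cA(x,\xi)-\cA(y,\xi)|\le|x-y|^\alpha\,(g_k(x)+g_k(y))\,(1+|\xi|^2)^{1/2}$$
for all $\xi$ and a.e.\ $x,y\in\Omega$ with $2^{-k}\le|x-y|<2^{1-k}$.
\end{enumerate}
When $q=\infty$ we include in ($\cA4$) the requirement
\begin{equation}\label{vanish}
\lim_{r\to0}\ \sup_{2^{-k}\le r}\|g_k\|_{L^{n/\alpha}(B(x_0,r))}=0
\qquad\text{for each }x_0\in\Omega .
\end{equation}
This holds automatically if $q<\infty$, and also if all the $g_k$ equal one
function $g\in L^{n/\alpha}$.

Equations of this kind were studied by Bais\'on, Clop, Giova, Orobitg and
Passarelli di Napoli \cite{BCGOP}, and afterwards for $p$-harmonic operators
in \cite{CGP}. We prove the results of \cite{BCGOP} on Besov regularity in
the following form. We write $p^*_\alpha=\frac{np}{n-\alpha p}$, and
solutions are understood in the sense of distributions.

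\begin{thm}\label{main}
There is $p_0=p_0(n,L/\nu)>2$ with the following property. Let $\cA$ satisfy
$(\cA1)$--$(\cA4)$, let $p_0'<p<\min\{p_0,\frac n\alpha\}$, and let $u$ solve
\eqref{eq}, with $u\in W^{1,t}_{loc}(\Omega)$ for some $t>p_0'$. If either
\begin{itemize}
\item[(a)] $G=0$, or
\item[(b)] $G\in B^\alpha_{p,q,loc}$ and $q\le p^*_\alpha$,
\end{itemize}
then $Du\in B^\alpha_{p,q,loc}$.
\end{thm}

\noindent
Case (a) gives \cite[Theorem 2]{BCGOP} and, with $g_k=g$ and $q=\infty$,
\cite[Theorem 1]{BCGOP}. Case (b) contains \cite[Theorem 3]{BCGOP}, whose
assumption $p>\frac{nq}{n+\alpha q}$ means $q<p^*_\alpha$. The next
statement contains \cite[Theorem 4]{BCGOP} and the linear parts of the first
two of those theorems.

\begin{thm}\label{linear}
If $\cA(x,\xi)=A(x)\xi$, then Theorem \ref{main} holds with $p_0=\infty$ and
$p_0'=1$. For $q<\infty$, one may assume
$A\in B^\alpha_{\frac n\alpha,q,loc}$ in place of $(\cA4)$.
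\end{thm}

\noindent
Our statements correct the printed ones in two places. First,
\eqref{vanish} is not listed among the hypotheses of
\cite[Theorem 2]{BCGOP}, but for $q=\infty$ it cannot be omitted. Second,
the theorems there write $p_0(n,\nu,\ell)$, whereas their proofs use a field
whose growth constant is $L$. The two readings agree once $\ell$ is enlarged
so that $\ell\ge L$. Section \ref{examples} shows that without either
correction the assertion would be false.

The difficulty in both theorems is to show that $Du\in L^{p^*_\alpha}_{loc}$.
In \cite{BCGOP} this comes from a nonlinear Calder\'on--Zygmund theorem for
$VMO$ coefficients, \cite[Theorem 5]{BCGOP}. Its proof uses Lipschitz and
H\"older gradient estimates for autonomous equations, Gehring's lemma, sharp
maximal functions, hole filling and an approximation of the equation. The
stability of the Hodge decomposition and the linear theory of Iwaniec and
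Sbordone \cite{IS} enter as well. We need none of these, and we do not
reprove that auxiliary theorem. It is replaced by the statement below. From
now on, $I$ denotes $(p_0',p_0)$ in the setting of Theorem \ref{main}, and
$(1,\infty)$ in that of Theorem \ref{linear}.

\begin{thm}\label{tool}
Let $\cA$ be as in Theorem \ref{main} or Theorem \ref{linear}. Let $p\in I$,
$p<\frac n\alpha$, $0<\beta<\alpha$ and $1\le\sigma\le\infty$. If $u$ solves
\eqref{eq} with $G\in B^\beta_{p,\sigma,loc}$, and $u\in W^{1,t}_{loc}$ for
some $t>p$, then $Du\in B^\beta_{p,\sigma,loc}$.
\end{thm}

\noindent
Below the order $\alpha$, the coefficients act on the modulus of continuity
of $Du$ as a small convolution operator across dyadic scales. This operator
is small at all orders between $0$ and $\alpha$, so a Neumann series carries
any positive amount of smoothness up to order $\beta$. The argument is
applied to $u$ itself, and no approximating problem is solved. Apart from
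elementary inequalities, we quote only the Mikhlin and Riesz--Thorin
theorems and two Besov embeddings.

Several of the ingredients are familiar. Taking differences in the equation,
and the closing application of H\"older's inequality, are as in
\cite{BCGOP}. The contraction $\xi-\tau\cA(x,\xi)$ is Zarantonello's
\cite{Z}, and its use for $p$ near $2$ follows Meyers \cite{M} and Gr\"oger
\cite{Gr}. Absorbing a critical term on a small ball goes back to Brezis and
Kato \cite{BK}, and is used for Sobolev coefficients in \cite{PdN}.
Contracting in two spaces at once is the regularity lifting device of
\cite{CL}. In the linear case we freeze coefficients in Campanato's manner;
oscillation decay is turned into fractional smoothness in \cite{BDW,S}.
Closest in aim is the work of Giova, Grimaldi and Russo \cite{GGR}. They
obtain higher integrability under ($\cA4$) from finite differences, for
$q\le2^*_\alpha$ and a datum not in divergence form, by a Moser-type
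iteration followed by approximation. What we add is the self-improvement of
Section \ref{sectool}.

Section \ref{prelim} collects notation and the constant coefficient
estimate, and Section \ref{secdiff} derives the inequality for the modulus
of continuity. Theorem \ref{tool} is proved in Section \ref{sectool}, and
Theorems \ref{main} and \ref{linear} in Section \ref{secmain}. The examples
in Section \ref{examples} are not used in the proofs.

\section{Notations and Preliminary Results}\label{prelim}

We write $\Delta_hf=f(\cdot+h)-f$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\R^n)}$.
Given $x_0\in\Omega$, we work on a ball $B=B(x_0,2^{-j_0})$ with
$3B\Subset\Omega$, and with a cut-off $\eta\in C_c^\infty(B)$ such that
$0\le\eta\le1$ and $\eta=1$ near $x_0$. Sequences are indexed by $j\ge j_0$,
and $\ell^\sigma_\theta$ is the space of sequences $c$ with
$(2^{\theta j}c_j)_j\in\ell^\sigma$. Constants $C$ depend only on
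$n,p,\alpha,\nu,L,\ell$. Constants $M$ may also depend on $B,\eta,\cA,u,G$,
but never on $h$ or on the index of a sequence.

\subsection{Besov spaces}

For $0<\theta<1$, a function $f\in L^p(\R^n)$ lies in $B^\theta_{p,\sigma}$
exactly when the sequence $\sup_{|h|\le2^{-j}}\|\Delta_hf\|_p$ lies in
$\ell^\sigma_\theta$ \cite[2.5.12]{Tr}. The local space
$B^\theta_{p,\sigma,loc}$ consists of those $f$ for which
$\varphi f\in B^\theta_{p,\sigma}$ for all $\varphi\in C_c^\infty(\Omega)$.
We use the classical embeddings \cite[2.7.1]{Tr}, \cite[Prop.~7.12]{Ha}: for
$0<\beta<\alpha<1$ and $1<p<\frac n\alpha$,
\begin{align}
B^\alpha_{p,q}&\subset B^\beta_{s,\sigma}
 &&\text{if }\alpha-\tfrac np=\beta-\tfrac ns\text{ and }q\le\sigma,\label{emb1}\\
B^\alpha_{p,q}&\subset L^{p^*_\alpha}
 &&\text{if }q\le p^*_\alpha.\label{emb2}
\end{align}
Also, $B^\alpha_{p,q,loc}\subset B^\beta_{s,1,loc}$ for $1\le s\le p$, by
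H\"older's inequality.

If $|h|$ is at most the radius of $B$, then
\begin{equation}\label{cut}
\|\Delta_h(\eta f)-\eta\Delta_hf\|_p
+\Big|\,\|\eta f(\cdot+h)\|_p-\|\eta f\|_p\Big|
\le2|h|\,\|D\eta\|_\infty\|f\|_{L^p(2B)},
\end{equation}
because each term on the left is at most $\|(\eta-\eta(\cdot-h))f\|_p$. For
$f\in L^p_{loc}$ put
$$\omega_j(f)=\sup_{|h|\le2^{-j}}\|\eta\,\Delta_hf\|_p .$$
By \eqref{cut}, $\eta f\in B^\theta_{p,\sigma}$ if and only if
$\omega(f)\in\ell^\sigma_\theta$. By a partition of unity,
$f\in B^\theta_{p,\sigma,loc}$ as soon as this holds for one choice of
$B,\eta$ at each point $x_0$.

\subsection{The coefficients}

Set
$$a_h(x)=\sup_{\xi}\frac{|\cA(x+h,\xi)-\cA(x,\xi)|}{1+|\xi|},\qquad
\varepsilon_j=2^{\alpha j}\esssup_{|h|\le2^{-j}}\|a_h\|_{L^{n/\alpha}(B)},\qquad
\varepsilon=\sup_{j\ge j_0}\varepsilon_j .$$
We have $a_h\le2\ell$ by ($\cA3$). All that we use of the smoothness of
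$\cA$ is
\begin{equation}\label{small}
(\varepsilon_j)_j\in\ell^q,\qquad\text{and}\qquad
\varepsilon\to0\ \text{ as $B$ shrinks to $x_0$}.
\end{equation}
Indeed, ($\cA4$) gives
$\varepsilon_j\le4\sum_{d\ge1}2^{-\alpha d}\|g_{j+d}\|_{L^{n/\alpha}(2B)}$,
and \eqref{small} follows from this and \eqref{vanish}. In the linear case
$a_h$ is the operator norm $|\Delta_hA|$. Hence, if
$A\in B^\alpha_{\frac n\alpha,q,loc}$ with $q<\infty$, the $\varepsilon_j$
are dominated by a sequence in $\ell^q$ that stays fixed as $B$ shrinks, and
\eqref{small} holds again.

\subsection{Equations with constant coefficients}

Let $P$ be a constant matrix with $\langle P\zeta,\zeta\rangle>0$ for
$\zeta\ne0$, and let $1<p<\infty$. Denote by $S_p(P)$ the norm on
$L^p(\R^n;\mathbb C^n)$ of the Fourier multiplier
$\zeta\otimes\zeta/\langle P\zeta,\zeta\rangle$. For compactly supported
$v\in W^{1,p}$ and $X\in L^p$, the Fourier transform shows that
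\begin{equation}\label{CZ}
\div(PDv)=\div X\ \text{ in }\R^n\quad\Longrightarrow\quad
\|Dv\|_p\le S_p(P)\|X\|_p .
\end{equation}
By Mikhlin's theorem \cite[Theorem 6.1.6]{BL}, $S_p(P)$ is finite, and
$S_p(P)\le C$ if $\xi\mapsto P\xi$ satisfies ($\cA1$) and ($\cA2$). For
$P=\mathrm{Id}$ the multiplier is an orthogonal projection, so
$S_2(\mathrm{Id})=1$. The Riesz--Thorin theorem for vector-valued functions
\cite[Theorems 4.1.2 and 5.1.2]{BL} then gives
$\limsup_{p\to2}S_p(\mathrm{Id})\le1$. We put
$\vartheta=(1-\nu^2/L^2)^{1/2}$ and \emph{define} $p_0$ by choosing it so
that
\begin{equation}\label{p0}
\vartheta\,S_p(\mathrm{Id})<1\qquad\text{for }p_0'<p<p_0 .
\end{equation}

\begin{lem}\label{const}
Let $B$ be any ball and $\eta\in C_c^\infty(B)$. Suppose that
$u\in W^{1,p}(2B)$ and $F\in L^p(2B)$ satisfy $\div(PDu)=\div F$ in $2B$.
If $|h|$ is at most the radius of $B$, then
$$\|\eta\,\Delta_hDu\|_p\le S_p(P)\,\|\eta\,\Delta_hF\|_p
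+c\,|h|\big(\|u\|_{W^{1,p}(2B)}+\|F\|_{L^p(2B)}\big),$$
where $c$ depends only on $n$, $\eta$ and upper bounds for $|P|$ and
$S_p(P)$.
\end{lem}

\begin{proof}
With $g=\langle D\eta,PDu-F\rangle$ we have
$\div(PD(\eta u))=\div(\eta F+uPD\eta)+g$ in $\R^n$. Since
$\Delta_hg=\div\big(h\int_0^1g(\cdot+th)\,dt\big)$, the function
$v=\Delta_h(\eta u)$ solves $\div(PDv)=\div(\Delta_h(\eta F)+Z)$, where
$$Z=\Delta_h(uPD\eta)+h\int_0^1g(\cdot+th)\,dt .$$
Moreover, $Dv=\Delta_h(\eta Du)+\Delta_h(uD\eta)$. Both $Z$ and
$\Delta_h(uD\eta)$ have $L^p$ norm at most
$c|h|(\|u\|_{W^{1,p}(2B)}+\|F\|_{L^p(2B)})$. Now apply \eqref{CZ} and
\eqref{cut}.
\end{proof}

\section{The modulus of continuity of the gradient}\label{secdiff}

Let $\gamma=\frac{1+\alpha}2$, and define
$$U=\eta\,(1+|Du|),\qquad
\rho_j=\esssup_{|h|\le2^{-j}}\|a_hU\|_p,\qquad
(Hc)_j=\sum_{i=j_0}^j2^{-\gamma(j-i)}c_i .$$
For $0<\theta\le\alpha$, the norm of $H$ on $\ell^\sigma_\theta$ is at most
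$\sum_{d\ge0}2^{(\alpha-\gamma)d}=C$.

\begin{lem}\label{diff}
Let $p\in I$, and let $u\in W^{1,p}_{loc}$ solve \eqref{eq} with
$G\in L^p_{loc}$. Then
\begin{equation}\label{key}
\omega_j(Du)\le C\,\big(H(\omega(G)+\rho)\big)_j+M2^{-\gamma j}.
\end{equation}
In particular, if $0<\theta\le\alpha$ and
$\omega(G),\rho\in\ell^\sigma_\theta$, then
$\omega(Du)\in\ell^\sigma_\theta$.
\end{lem}

\begin{proof}[Proof for $p_0'<p<p_0$]
Let $\tau=\nu/L^2$. The map $\xi\mapsto\xi-\tau\cA(x,\xi)$ is
$\vartheta$-Lipschitz, as one sees by expanding the square:
$1-2\tau\nu+\tau^2L^2=\vartheta^2$. Equation \eqref{eq} says that
$\div(Du)=\div F$ with $F=Du-\tau\cA(x,Du)+\tau G$, and pointwise
$$|\Delta_hF|\le\vartheta\,|\Delta_hDu|+\tau\,a_h(1+|Du|)+\tau\,|\Delta_hG| .$$
Insert this in Lemma \ref{const} with $P=\mathrm{Id}$. By \eqref{p0} the
first term is absorbed, which leaves
$$\|\eta\,\Delta_hDu\|_p\le C\big(\|\eta\,\Delta_hG\|_p+\|a_hU\|_p\big)+M|h| .$$
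The left side is continuous in $h$. Hence
$\omega_j(Du)\le C(\omega_j(G)+\rho_j)+M2^{-j}$, which implies \eqref{key}.
\end{proof}

\noindent
This is all that Theorem \ref{main} requires. The next argument serves only
for Theorem \ref{linear}.

\begin{proof}[Proof for linear $\cA$ and $1<p<\infty$]
Let $R=2^{-j}$ and $|h|\le R/2$. For a.e.\ $y\in B$, the function
$w=u-\langle Du(y),\cdot\,\rangle$ solves
$$\div(A(y)Dw)=\div\big(G-G(y)+(A(y)-A)Du\big).$$
Subtract from $w$ its mean on $B(y,R)$ and rescale this ball to $B(0,1)$.
Apply Lemma \ref{const} with $P=A(y)$ and a fixed cut-off in
$C_c^\infty(B(0,\frac12))$ equal to $1$ on $B(0,\frac14)$. With Poincar\'e's
inequality, we obtain
\begin{multline*}
\fint_{|z|<R/4}|\Delta_hDu(y+z)|^p\,dz\\
\le C\fint_{|z|<R}\Big(\frac{|h|^p}{R^p}|\Delta_zDu(y)|^p+|\Delta_zG(y)|^p
+|(a_{-z}Du)(y+z)|^p\Big)\,dz .
\end{multline*}
Multiply by $\eta(y)^p$ and integrate in $y$. For fixed $z$, \eqref{cut}
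removes the shift by $z$ from $\Delta_hDu$ and from $a_{-z}Du$, at a cost
$MR$ in the $L^p$ norm. Taking the supremum over $|h|\le2^{-j-m}$, where
$m\ge1$, gives
$$\omega_{j+m}(Du)\le C2^{-m}\omega_j(Du)+C\big(\omega_j(G)+\rho_j\big)+M2^{-j}.$$
Fix $m$ so that $C2^{-m}\le2^{-\gamma m}$, and iterate in steps of $m$ until
the index is below $j_0+m$. Since the $\omega_j(Du)$ are bounded and
$\sum_{i=j_0}^j2^{-\gamma(j-i)}2^{-i}\le M2^{-\gamma j}$, this yields
\eqref{key}.
\end{proof}

\section{Proof of Theorem \ref{tool}}\label{sectool}

Lemma \ref{diff} bounds $\omega(Du)$ by $\rho$. We now bound $\rho$ by
$\omega(Du)$, through the operator
$$(Kc)_j=\sum_{i\ge j_0}\min\{1,\varepsilon2^{\alpha(i-j)}\}\,c_i .$$
Its norm on $\ell^\sigma_\theta$ is at most
$\sum_{d\in\Z}\min\{1,\varepsilon2^{\alpha d}\}2^{-\theta d}$. For
$0<\theta<\alpha$ this sum is finite, and it tends to $0$ with $\varepsilon$
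by dominated convergence.

\begin{lem}\label{product}
If $1<p<\frac n\alpha$ and $Du\in L^p_{loc}$, then
$\rho_j\le C\,(K\omega(Du))_j+M2^{-\alpha j}$.
\end{lem}

\begin{proof}
Let $\phi_i$ be the indicator function of $B(0,2^{-i})$, normalized to have
integral $1$, and let $U_i=\phi_i*\phi_i*U$. Then
$U=U_{j_0}+\sum_{i\ge j_0}(U_{i+1}-U_i)$ in $L^p$, and
$$U_{i+1}-U_i=(\phi_{i+1}+\phi_i)*W_i,\qquad W_i=(\phi_{i+1}-\phi_i)*U .$$
By Minkowski's inequality and \eqref{cut},
$$\|W_i\|_p\le2\sup_{|h|\le2^{-i}}\|\Delta_hU\|_p\le2\,\omega_i(Du)+M2^{-i},$$
and by Young's inequality,
$$\|U_{i+1}-U_i\|_p\le2\|W_i\|_p,\qquad
\|U_{i+1}-U_i\|_{p^*_\alpha}\le C2^{\alpha i}\|W_i\|_p .$$
For a.e.\ $h$ with $|h|\le2^{-j}$, pair the first bound with $a_h\le2\ell$
and the second with
$\|a_h\|_{L^{n/\alpha}(B)}\le\varepsilon2^{-\alpha j}$. H\"older's
inequality gives
$$\|a_h(U_{i+1}-U_i)\|_{L^p(B)}
\le C\min\{1,\varepsilon2^{\alpha(i-j)}\}\big(\omega_i(Du)+M2^{-i}\big),$$
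and likewise $\|a_hU_{j_0}\|_{L^p(B)}\le M2^{-\alpha j}$. Sum over $i$,
recalling that $U$ vanishes outside $B$. The terms $M2^{-i}$ contribute at
most $M2^{-\alpha j}$, because $\alpha<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tool}]
Lowering $t$ if necessary, we may assume that
$\kappa=\frac np-\frac nt$ lies in $(0,\beta]$. We have
$$\|a_hU\|_p\le\|a_h\|_{L^{n/\kappa}(B)}\|U\|_t
\le(2\ell)^{1-\kappa/\alpha}\,\|a_h\|_{L^{n/\alpha}(B)}^{\kappa/\alpha}\,\|U\|_t ,$$
so $\rho\in\ell^\infty_\kappa$. Inserting \eqref{key} in Lemma
\ref{product}, we get the termwise inequality
$$\rho\le T\rho+b,\qquad T=CKH,\qquad
b=T\omega(G)+MK(2^{-\gamma j})_j+M(2^{-\alpha j})_j .$$
Here $b\in\ell^\sigma_\beta$, because $\omega(G)\in\ell^\sigma_\beta$ and
$\beta<\alpha<\gamma$. The constant $C$ does not depend on $B$ or $\eta$. By
\eqref{small}, we can therefore take $B$ so small that $T$ has norm at most
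$\frac12$ on both $\ell^\infty_\kappa$ and $\ell^\sigma_\beta$. As $T$ is
linear and preserves order,
$$\rho\le T^N\rho+\sum_{l=0}^{N-1}T^lb\qquad\text{for every }N .$$
The first term tends to $0$ in $\ell^\infty_\kappa$, and the series
converges in $\ell^\sigma_\beta$. Thus $\rho\in\ell^\sigma_\beta$, and Lemma
\ref{diff} gives $\omega(Du)\in\ell^\sigma_\beta$. The point $x_0$ was
arbitrary, so $Du\in B^\beta_{p,\sigma,loc}$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{linear}}\label{secmain}

Let $\bar t=\sup\{t:Du\in L^t_{loc}\}$, so that $\bar t>\inf I$ by
assumption. By Poincar\'e's inequality, $u\in W^{1,t}_{loc}$ for
$1\le t<\bar t$.

\medskip\noindent
\emph{Step 1: $\bar t>p$.} Suppose that $\bar t\le p$. Take $\beta=\alpha/2$,
and take $s\in I$ below $\bar t$ and so close to it that $s^*_\beta>\bar t$.
Then $G\in B^\beta_{s,1,loc}$. Theorem \ref{tool} and \eqref{emb2} give
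$Du\in B^\beta_{s,1,loc}\subset L^{s^*_\beta}_{loc}$, contrary to the
definition of $\bar t$.

\medskip\noindent
\emph{Step 2: $Du\in L^{p^*_\alpha}_{loc}$.} Choose $s\in I$ with
$p<s<\min\{\bar t,\frac n\alpha,p^*_\alpha\}$, and put
$\beta=\alpha-\frac np+\frac ns$ and $\sigma=p^*_\alpha$. Then
$0<\beta<\alpha$ and $s^*_\beta=\sigma$. We have
$G\in B^\beta_{s,\sigma,loc}$, trivially in case (a) and by \eqref{emb1} in
case (b). Theorem \ref{tool} and \eqref{emb2} give
$Du\in B^\beta_{s,\sigma,loc}\subset L^{p^*_\alpha}_{loc}$.

\medskip\noindent
\emph{Step 3: conclusion.} We return to the exponent $p$. H\"older's
inequality gives
$\rho_j\le2^{-\alpha j}\varepsilon_j\|U\|_{p^*_\alpha}$, so
$\rho\in\ell^q_\alpha$ by \eqref{small}. Since
$\omega(G)\in\ell^q_\alpha$ as well, Lemma \ref{diff} shows that
$\omega(Du)\in\ell^q_\alpha$. Hence $Du\in B^\alpha_{p,q,loc}$. \qed

\section{Two examples}\label{examples}

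\subsection{Condition \eqref{vanish} cannot be omitted}

We use the example of Meyers \cite{M}. Let $n=2$ and $0<\lambda<\alpha$. Let
$A(x)$ have eigenvalue $1$ in the direction of $x$ and eigenvalue
$\lambda^2$ in the orthogonal direction. Then
$u=|x|^{\lambda-1}x_1\in W^{1,2}_{loc}$ solves $\div(ADu)=0$. Since
$|A(x)-A(y)|\le c\min\{1,|x-y|/|x|\}$, the inequality in ($\cA4$) holds with
$$g_k(x)=c'\,2^{\alpha k}\min\{1,2^{-k}/|x|\},$$
and $\|g_k\|_{2/\alpha}$ is finite and independent of $k$. By homogeneity,
however, $\|\Delta_{re_1}Du\|_{L^2(B(0,r))}$ is a positive multiple of
$r^\lambda$. So $Du\notin B^\alpha_{2,\infty,loc}$, although
$2<\frac n\alpha$.

\subsection{The exponent $p_0$ must depend on $L$}

We adapt an example from \cite{ACFJK}. For $0<\lambda<1$, the function
$f(z)=z^2|z|^{\lambda-1}$ on $\mathbb C$ satisfies
$$f_{\bar z}=\mathcal H(f_z),\qquad
\mathcal H(w)=-\frac{1-\lambda}{3+\lambda}\,\frac{w^3}{|w|^2},$$
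and $\mathcal H$ has Lipschitz constant
$\frac{3(1-\lambda)}{3+\lambda}<1$. Hence the formula
$\mathcal B(\bar w+\mathcal H(w))=\bar w-\mathcal H(w)$ defines a Lipschitz,
strongly monotone field on $\R^2$ with $\mathcal B(0)=0$. Writing $f=u+iv$,
we have $Du=\overline{f_z}+f_{\bar z}$, and
$\mathcal B(Du)=\overline{f_z}-f_{\bar z}=(\partial_2v,-\partial_1v)$ is
divergence free.

Regard $u$ as a function on $\R^3$. A large multiple of
$(\mathcal B(\xi_1,\xi_2),\xi_3)$ has the form $\xi+\mathcal C(\xi)$, where
$\mathcal C$ satisfies ($\cA1$) and ($\cA2$) with constants $1$ and
$\Lambda\ge1$. Put
$$\cA(\xi)=\xi+\psi(\xi)\,\mathcal C(\xi),\qquad
\psi(\xi)=\min\{1,\Lambda^{-1}|\xi|^{-1/\Lambda}\}.$$
Then $|D\psi|\,|\mathcal C|\le\psi$ and
$\psi|\mathcal C|\le|\xi|^{1-1/\Lambda}$. So $\cA$ satisfies
($\cA1$)--($\cA4$) with $\nu=\mu=1$, $\ell=2$, $L=\Lambda+2$ and $g_k=0$.
Near the origin $\psi(Du)=1$, so $\div\cA(Du)=0$ there. By homogeneity, on
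any fixed ball about the origin the $L^p$ norm of $\Delta_{re_1}Du$ is at
least $c\,r^{\lambda+2/p}$ for small $r$, with $c>0$. Given any
$p\in(2,3]$, choose $\alpha\in(\frac2p,1)$ and $\lambda<\alpha-\frac2p$.
Then $p<\frac3\alpha$, but $Du\notin B^\alpha_{p,\infty,loc}$. Thus no
$p_0>2$ depending only on $n,\nu,\ell$ can serve in Theorem \ref{main}.

\end{document}
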